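\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newenvironment{proof}{\textit{Proof.}}{\hfill $\Box$}

\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title{$N$-shaped Davenport--Schinzel sequences and pyramids in $0$-$1$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Klazar and Valtr proved that a $k$-sparse sequence on $n$ symbols that
avoids the $N$-shaped pattern $12\cdots k\cdots 212\cdots k$ has length
at most $c_kn$. We determine the growth rate of the best constant in
this theorem: $c_k=3^{k/2+O(\log^2k)}$. This improves the upper bound
$2^{O(k^2)}$ of Pettie and shows that no polynomial bound is possible.
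If the sequence is $66k$-sparse, the best constant is
$\Theta(3^{k/2})$. Both results come from $0$-$1$ matrices that avoid a
pyramid of height $h$, for which we show that the corresponding constant
is $\Theta(3^h)$.
\end{abstract}


\section{Introduction}\label{sec:intro}

Let $S$ be a finite sequence of symbols. We call $S$ \emph{$l$-sparse}
if the positions of any two equal terms differ by at least $l$. It
\emph{contains} a sequence $u$ if some subsequence of $S$ is obtained
from $u$ by an injective renaming of the symbols, and otherwise it
\emph{avoids} $u$. If $u$ has $k$ symbols and $l\geq k$, then
$\Ex(u,n,l)$ denotes the largest length of an $l$-sparse sequence on at
most $n$ symbols that avoids $u$. The \emph{extremal function} of $u$ is
$\Ex(u,n)=\Ex(u,n,k)$. The case $u=abab\cdots$ is the problem of
Davenport and Schinzel~\cite{ds}, and Hart and Sharir~\cite{hs} show
that already $ababa$ has a superlinear extremal function. This paper is
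about the \emph{$N$-shaped}, or \emph{up-down-up}, sequence
$$N_k=1\,2\,\cdots\,(k-1)\,k\,(k-1)\,\cdots\,2\,1\,2\,\cdots\,(k-1)\,k,$$
which has length $3k-2$.

Klazar and Valtr~\cite{kv} prove that $\Ex(N_k,n)$ is linear in $n$ for
every $k$. Their theorem is the combinatorial tool in the $O(n\log n)$
bounds of Valtr~\cite{valtr} and of Fox, Pach, and Suk~\cite{fps} on the
size of graphs drawn with $x$-monotone edges, no $k$ of which cross
pairwise. The constant obtained in~\cite{kv} is enormous.
Pettie~\cite{pettie_structure} gives a simpler proof, which yields
$\Ex(N_k,n)\leq 2^{O(k^2)}n$. As far as we know, this is the best bound
in the literature, and it was not known whether the true dependence on
$k$ is polynomial. For the problem on drawings it is: Sadhu~\cite{sadhu}
and Pach, Tardos, and Zeng~\cite{ptz} have recently proved an $O(k^2n)$
bound by other methods.

Our main result (Theorem~\ref{thm:main}) is that the best constant in
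the theorem of Klazar and Valtr is $3^{k/2+O(\log^2k)}$. In particular,
its $k$-th root tends to $\sqrt3$. For $l$-sparse sequences with
$l\geq66k$ we find the constant up to an absolute factor
(Theorem~\ref{thm:sparse}).

We work with $0$-$1$ matrices that avoid a \emph{pyramid}, that is, a
rising diagonal followed by a falling one in the same rows. Each new
level of the pyramid multiplies the extremal number of ones by three.
The sequence $N_k$ has two turning points, and it can be assembled from
two pyramids of height about $k/2$, one at each of them. This accounts
for the base $\sqrt3$.

Several of our tools have well-known precedents. The translation between
sequences and matrices goes back to F\"uredi and Hajnal~\cite{fh} and is
developed by Pettie~\cite{pettie_structure,pettie_counterparts}.
Counting the ones of a matrix through vertical visibility between
horizontal bars is an idea of Fulek~\cite{fulek}. Passing from one level
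of sparsity to another is due to Adamec, Klazar, and Valtr~\cite{akv}.
The lower bound uses constructions in which each symbol occurs a fixed
number of times and there are few blocks, in the manner
of~\cite{hs,nivasch}, together with the substitution of one sequence
into the blocks of another, as in~\cite{pettie_counterparts}.

Section~\ref{sec:matrices} proves the upper bound for matrices and
states the existence result on which all our lower bounds rest.
Section~\ref{sec:sequences} deduces the results on sequences. The
existence result is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:comments} discusses what remains open.


\section{Pyramids in matrices}\label{sec:matrices}

All matrices have entries $0$ and $1$. Rows are numbered from top to
bottom, so a \emph{higher} row is one with a smaller index. A matrix $A$
\emph{contains} a matrix $P$ if it has a submatrix of the same size as
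$P$ with a $1$ wherever $P$ has a $1$; otherwise $A$ \emph{avoids} $P$.
The \emph{pyramid} $\Lambda_h$ is the $h\times(2h-1)$ matrix whose
$i$-th row has its ones in columns $h-i+1$ and $h+i-1$. For instance,
$$\Lambda_3=\left(\begin{array}{ccccc}
0&0&1&0&0\\ 0&1&0&1&0\\ 1&0&0&0&1\end{array}\right).$$
A matrix is \emph{$l$-sparse} if the column indices of any two ones in
the same row differ by at least $l$. Every matrix is $1$-sparse.

A \emph{segment} is a nonempty set of consecutive cells in one row, and
its \emph{span} is the interval of columns that it occupies. Two
segments, possibly in different rows, \emph{meet} if their spans
intersect. A segment $B$ \emph{covers} a segment $I$ if $I$ is in a
higher row than $B$ and the span of $I$ lies strictly between the first
and last columns of $B$. The \emph{hull} of some cells or segments of
one row is the smallest segment that includes them.

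\begin{lemma}\label{lem:visibility}
Let $\cA$ and $\cB$ be sets of segments such that
\begin{itemize}
\item[(i)] no two members of $\cA$ in the same row meet;
\item[(ii)] every member of $\cA$ is a subset of a member of $\cB$;
\item[(iii)] no member of $\cB$ covers a member of $\cA$.
\end{itemize}
Then we can remove at most $2|\cB|$ members of $\cA$ so that no two of
the remaining ones meet.
\end{lemma}

\begin{proof}
Remove each $I\in\cA$ that meets a member of $\cB$ in a lower row.
Suppose that two remaining segments $I$ and $I'$ meet. By (i) we may
assume that $I$ is lower than $I'$. Then the member of $\cB$ that
includes $I$ meets $I'$, so $I'$ was removed, a contradiction.

For each removed $I$, consider the members of $\cB$ that meet $I$ and
are lower than $I$, and choose one of them, $B$, in the highest possible
row. By (iii), the span of $I$ contains the first or the last column of
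$B$. Charge $I$ to such an end of $B$. Suppose that two segments $I$ and
$I'$ are charged to the same end of the same $B$. They meet, so we may
again assume that $I$ is lower than $I'$. The member of $\cB$ that
includes $I$ meets $I'$, is lower than $I'$, and is higher than $B$.
This contradicts the choice made for $I'$. Hence each of the $2|\cB|$
ends is charged at most once.
\end{proof}

\medskip

In the next theorem, it is important for us that the coefficient of $m$
is only linear in $h$.

\begin{thm}\label{thm:pyramid}
An $l$-sparse matrix with $n$ rows and $m$ columns that avoids
$\Lambda_h$ has at most $3^hn+2hm/l$ ones.
\end{thm}

\begin{proof}
Let $w$ be the number of ones and put $g_j=2\cdot3^{j-1}$. We construct
sets of segments $\cA_1,\ldots,\cA_h$ such that no two members of
$\cA_j$ in the same row meet, and every $I\in\cA_j$ has the following
properties:
\begin{itemize}
\item $I$ begins and ends with a $1$ and has at least $g_j$ ones;
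\item the submatrix formed by the span of $I$ and by the row of $I$
together with all higher rows contains $\Lambda_j$.
\end{itemize}
By the second property, $\cA_h$ is empty.

To obtain $\cA_1$, pair the ones of each row from left to right and take
the hulls of the pairs. Then $g_1|\cA_1|\geq w-n$.

Given $\cA_j$, list its members in each row from left to right and
divide the list as follows. Starting at the first unused member, take
the shortest run of at least three consecutive members whose hull covers
some member of $\cA_j$, and call this run a \emph{group}. Repeat until
there is no such run, and call the unused members the \emph{remainder}
of the row. Let $\cA_{j+1}$ consist of the hulls of the groups. Such a
hull has at least $3g_j=g_{j+1}$ ones. Its two end cells extend to a
copy of $\Lambda_{j+1}$ the copy of $\Lambda_j$ given by a covered
segment. So $\cA_{j+1}$ is as required.

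We claim that
\begin{equation}\label{eq:step}
|\cA_j|\leq 3|\cA_{j+1}|+2n+\frac{2m}{g_jl}.
\end{equation}
Define a set $\cB$ of segments, and discard some members of $\cA_j$, by
the following rules.
\begin{itemize}
\item If a group has exactly three members, discard them.
\item If a group has at least four members, discard the last one and put
the hull of the others in $\cB$.
\item If a remainder has at most two members, discard them.
\item If a remainder has at least three members, put its hull in $\cB$.
\end{itemize}
No member of $\cB$ covers a member of $\cA_j$, by the minimality of the
groups and by the stopping rule. Hence Lemma~\ref{lem:visibility}
applies to $\cB$ and the members of $\cA_j$ that were not discarded. To
the number of discarded segments plus $2|\cB|$, each group contributes
exactly three and each remainder at most two. Thus after deleting at
most $3|\cA_{j+1}|+2n$ members of $\cA_j$ we are left with segments
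whose spans are disjoint. Each of these spans has at least
$(g_j-1)l\geq g_jl/2$ columns, and~(\ref{eq:step}) follows.

Multiply~(\ref{eq:step}) by $g_j$ and add for $1\leq j\leq h-1$. Since
$g_1+\cdots+g_{h-1}=3^{h-1}-1$, we get
$$w-n\leq g_1|\cA_1|\leq 2(3^{h-1}-1)n+2(h-1)m/l,$$
which implies the theorem.
\end{proof}

\medskip

For the lower bounds we need matrices with a property stronger than
avoiding a pyramid. A \emph{nest} in a matrix is a list of distinct rows
$b_1,\ldots,b_t$, together with columns $x_i<y_i$ in which row $b_i$ has
ones, such that
$$[x_1,y_1]\supseteq[x_2,y_2]\supseteq\cdots\supseteq[x_t,y_t].$$
These intervals may share endpoints, and the rows may come in any order.
A \emph{rise} of the nest is an index $i$ such that $b_{i+1}$ is higher
than $b_i$. The following is proved in Section~\ref{sec:proof}.

\begin{thm}\label{thm:construction}
For every integer $d\geq1$ and every $\varepsilon>0$ there are an
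integer $n\geq1$ and a matrix with $n$ rows and at most $\varepsilon n$
columns, such that each row has exactly $3^d$ ones and each nest has at
most $d-1$ rises.
\end{thm}

Let $\ex(n,\Lambda_h)$ be the largest number of ones in an $n\times n$
matrix that avoids $\Lambda_h$.

\begin{cor}\label{cor:matrix}
For $h\geq3$, the limit of $\ex(n,\Lambda_h)/n$ as $n\to\infty$ exists
and lies between $3^{h-2}$ and $3^h+2h$.
\end{cor}

\begin{proof}
The bottom row of $\Lambda_h$ has ones in the first and last columns.
Hence a block diagonal matrix avoids $\Lambda_h$ if its blocks do, and
$\ex(n,\Lambda_h)$ is superadditive. By Fekete's lemma the limit exists
and equals the supremum. The upper bound is Theorem~\ref{thm:pyramid}
with $l=1$. The lowest $h-1$ rows of a copy of $\Lambda_h$, taken from
the bottom, form a nest with $h-2$ rises. So the matrix of
Theorem~\ref{thm:construction} with $d=h-2$ and $\varepsilon=1$ avoids
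$\Lambda_h$. Completing it with zero columns gives the lower bound.
\end{proof}


\section{Sequences with prescribed sparsity}\label{sec:sequences}

Any two symbols of $N_k$ form a subsequence of type $aba$. Therefore the
concatenation of two sequences on disjoint alphabets avoids $N_k$ if
both of them do, and $\Ex(N_k,n,l)$ is superadditive in $n$. For
$l\geq k$ we can thus define
$$c(k,l)=\lim_{n\to\infty}\frac{\Ex(N_k,n,l)}{n}
=\sup_{n\geq1}\frac{\Ex(N_k,n,l)}{n}.$$
The best constant in the theorem of Klazar and Valtr is $c_k=c(k,k)$.

\begin{thm}\label{thm:main}
For $k\geq4$,
$$k\cdot3^{\lfloor k/2\rfloor-2}\leq c_k\leq k^{O(\log k)}\,3^{k/2}.$$
In particular, $c_k^{1/k}\to\sqrt3$.
\end{thm}

\begin{thm}\label{thm:sparse}
For $k\geq4$ and $l\geq66k$,
$$3^{\lfloor k/2\rfloor-1}\leq c(k,l)\leq16\cdot3^{\lceil k/2\rceil}.$$
\end{thm}

The two lower bounds are special cases of the next proposition. The
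upper bounds follow from Propositions~\ref{prop:upper}
and~\ref{prop:boost}.

\begin{prop}\label{prop:lower}
For $l\geq k\geq4$,
$$c(k,l)\geq\frac{l}{l-k+3}\cdot3^{\lfloor k/2\rfloor-1}.$$
\end{prop}

\begin{proof}
Let $d=\lfloor k/2\rfloor-1$, and take a matrix as in
Theorem~\ref{thm:construction}, with $n$ rows and $m\leq\varepsilon n$
columns. Read the columns from left to right, writing down for each
column the rows in which it has a $1$, in any order. This gives a
sequence of length $3^dn$ that is divided into $m$ \emph{blocks}, each
consisting of distinct symbols.

Suppose that this sequence contains a copy of $N_k$, with $a_i$ in the
role of $i$. Two occurrences of a symbol always lie in different blocks.
So the first two occurrences, within the copy, of $a_1,\ldots,a_{k-1}$
give a nest, and the last two occurrences of $a_k,\ldots,a_2$ give
another. For $2\leq i\leq k-2$, the rows $a_i$ and $a_{i+1}$ are
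consecutive in both nests, in opposite orders, and hence they produce a
rise in one of them. This makes at least $k-3$ rises, whereas the two
nests have at most $2(d-1)\leq k-4$. Thus the sequence avoids $N_k$.

Now scan the sequence from left to right, deleting every term that
equals one of the last $l-1$ terms kept. A deleted term must equal one
of the last $l-1$ terms kept before its block, so each block loses fewer
than $l$ terms. We get an $l$-sparse sequence of length
$L\geq3^dn-lm$.

Finally, let $s=l-k+3$. For each block create a list of $k-3$ new
symbols, used in this block only, and insert the list after every $s$-th
term of the block. The new symbols recur at distance $l$, so the
sequence is still $l$-sparse. We check that it still avoids $N_k$. In a
copy of $N_k$, some $a_j$ would have to be a new symbol, say of the
block $Z$. Let $2\leq i\leq k-1$. If $i>j$, the first two occurrences of
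$a_i$ in the copy lie between the first two of $a_j$. If $i<j$, the last
two occurrences of $a_i$ lie between the last two of $a_j$. In both
cases $a_i$ occurs twice in the enlarged block $Z$, so it is a new
symbol of $Z$. Hence all of $a_2,\ldots,a_{k-1}$ are new symbols of $Z$,
and this is impossible because there are only $k-3$ of them.

The final sequence has at most $n+km$ symbols, and its length is at
least $L+(k-3)(L/s-m)\geq lL/s-km$. Letting $\varepsilon$ tend to $0$
gives the bound.
\end{proof}

\medskip

We turn to the upper bounds. Let $S$ be an $l$-sparse sequence of length
$L$ on at most $n$ symbols, and fix an integer $w\geq2$. Divide the
occurrences of each symbol, from left to right, into sets of $w$
consecutive occurrences, leaving fewer than $w$ unused. We call these
sets \emph{pieces}. If $M=L/w$, there are at least $M-n$ pieces.

Let $P$ be a piece of the symbol $u$ and $Q$ a piece of another symbol
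$v$. The ordered pair $(P,Q)$ is a \emph{link} if the first occurrence
of $v$ in $S$ precedes all of $P$, all of $P$ precedes all of $Q$, and
all of $Q$ precedes the last occurrence of $u$ in $S$.

\begin{lemma}\label{lem:links}
There are at least $(M-4n-2M/l)/2$ links, no two of which share a piece.
\end{lemma}

\begin{proof}
Take a maximal set of links that do not share pieces, and let
$\mathcal{F}$ be the set of the other pieces. No two members of
$\mathcal{F}$ form a link. It suffices to prove that
$|\mathcal{F}|\leq3n+2M/l$.

Consider the matrix with a column for each position of $S$ and a row for
each symbol, with ones at the occurrences of that symbol. Order the rows
by first occurrence, the earliest at the top. In each row set aside the
first member of $\mathcal{F}$. Put the hull of each of the other members
in a set $\cA$ and, if there are any, put the hull of all of them
together in a set $\cB$.

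Suppose that the member of $\cB$ in the row of $u$ covers the hull of a
piece $Q\in\mathcal{F}$ of $v$, and let $P$ be the piece of $u$ that was
set aside. Then $v$ first occurs before $u$ does, $P$ precedes $Q$, and
$u$ occurs after $Q$. So $(P,Q)$ is a link, a contradiction. Therefore
Lemma~\ref{lem:visibility} applies, and after removing at most $2n$
members of $\cA$ we have segments with disjoint spans. Each span has at
least $wl/2$ columns, so there are at most $2M/l$ such segments.
Together with the pieces set aside, this gives
$|\mathcal{F}|\leq n+2n+2M/l$.
\end{proof}

\begin{prop}\label{prop:upper}
If $k\geq2$ and $l\geq66k$, then
$\Ex(N_k,n,l)\leq16\cdot3^{\lceil k/2\rceil}n$.
\end{prop}

\begin{proof}
We keep the notation above and assume that $S$ avoids $N_k$. Let
$p=\lfloor k/2\rfloor$, $q=\lceil k/2\rceil$, and $w=2\cdot3^q$.

Colour each symbol red or blue, and give each piece the colour of its
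symbol. Call a link $(P,Q)$ \emph{good} if $P$ is red and $Q$ is blue.
In a uniformly random colouring a link is good with probability $1/4$.
By Lemma~\ref{lem:links} we can fix a colouring with at least
$(M-4n-2M/l)/8$ good links, no two of which share a piece.

The \emph{red matrix} has $L$ columns and one row for each red piece,
with ones at the positions of the piece. Its rows are ordered so that
symbols with a later last occurrence in $S$ are higher; pieces of the
same symbol are ordered arbitrarily. The \emph{blue matrix} is defined
in the same way from the blue pieces, except that symbols with an
earlier first occurrence are higher. Both matrices are $l$-sparse. A red
piece is \emph{rich} if it is the bottom row of a copy of $\Lambda_q$ in
the red matrix, and a blue piece is \emph{rich} if it is the bottom row
of a copy of $\Lambda_p$ in the blue matrix. All other pieces are
\emph{poor}.

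The poor red pieces form a submatrix that avoids $\Lambda_q$. If there
are $x$ of them, Theorem~\ref{thm:pyramid} gives $wx\leq3^qx+2qL/l$,
that is, $x\leq4qM/l$. Likewise there are at most $4pM/l$ poor blue
pieces. So at most $4kM/l$ pieces are poor.

We claim that every good link $(P,Q)$ has a poor piece. Assume that both
pieces are rich. The rows of a pyramid in either matrix belong to
distinct symbols, since pieces of one symbol do not interleave. Let
$a_{p+1},\ldots,a_k$ be the symbols of a red copy of $\Lambda_q$ with
bottom row $P$, and let $a_p,\ldots,a_1$ be those of a blue copy of
$\Lambda_p$ with bottom row $Q$, both listed from bottom to top. The
colours ensure that these $k$ symbols are distinct. By the ordering of
the rows and the definition of a link, $S$ has the following four
subsequences, one after the other:
\begin{itemize}
\item $a_1\cdots a_p$, at the first occurrences of these symbols;
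\item $a_{p+1}\cdots a_k\cdots a_{p+1}$, from the red pyramid;
\item $a_p\cdots a_1\cdots a_p$, from the blue pyramid;
\item $a_{p+1}\cdots a_k$, at the last occurrences of these symbols.
\end{itemize}
Together they form a copy of $N_k$, which proves the claim.

It follows that $(M-4n-2M/l)/8\leq4kM/l$, and so
$$M\leq4n+\frac{32k+2}{l}M\leq4n+\frac M2.$$
Thus $M\leq8n$ and $L=wM\leq16\cdot3^qn$.
\end{proof}

\medskip

This completes the proof of Theorem~\ref{thm:sparse}. To pass to
$k$-sparse sequences we need a subexponential bound for small alphabets.

\begin{lemma}\label{lem:few}
Let $k\geq2$ and $r\geq1$. A $k$-sparse sequence of length $k(3k)^r$
with fewer than $k+(3/2)^{r-1}$ symbols contains $N_k$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $k+e$ be the number of symbols; by
sparsity, $e\geq0$. Cut the sequence into $3k$ intervals of length
$k(3k)^{r-1}$.

Suppose first that each interval misses at most $e/3$ of the symbols.
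Assign the $t$-th term of $N_k$ to the $t$-th interval, for
$1\leq t\leq3k-2$. Each symbol $i$ of $N_k$ is assigned to at most three
intervals, and these have at least $k$ symbols in common. Hence we can
choose distinct symbols $a_1,\ldots,a_k$, one at a time, so that $a_i$
occurs in all the intervals assigned to $i$. This gives a copy of $N_k$.

If $r=1$, then $e=0$ and every interval has all $k$ symbols, so we are
in the case just treated. In the remaining case $r\geq2$ and some
interval has fewer than $k+2e/3<k+(3/2)^{r-2}$ symbols. The induction
hypothesis applies to this interval.
\end{proof}

\begin{prop}\label{prop:boost}
Let $k\geq2$, let $r$ be the least integer with $(3/2)^{r-1}\geq65k$,
and let $T=k(3k)^r$. Then $c_k\leq T\,c(k,66k)$.
\end{prop}

\begin{proof}
Let $S$ be a $k$-sparse sequence of length $L$ on at most $n$ symbols
that avoids $N_k$. Take $\lfloor L/T\rfloor$ disjoint intervals of
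length $T$ in $S$. By Lemma~\ref{lem:few}, each has at least $66k$
symbols. Going from left to right, we can select one term from each
interval that differs from the last $66k-1$ terms selected. The selected
terms form a $66k$-sparse sequence, so
$\lfloor L/T\rfloor\leq\Ex(N_k,n,66k)$. Divide by $n$ and let $n$ tend
to infinity.
\end{proof}

\medskip

Since $r=O(\log k)$, we have $T=k^{O(\log k)}$, and
Theorem~\ref{thm:main} follows from Propositions~\ref{prop:lower},
\ref{prop:upper}, and~\ref{prop:boost}.


\section{Proof of Theorem~\ref{thm:construction}}\label{sec:proof}

We first give an explicit matrix for $d=1$. Then we substitute matrices
for its columns; each substitution triples the number of ones in a row
and allows only one more rise.

\begin{lemma}\label{lem:base}
For every $\varepsilon>0$ there is a matrix with $n\geq1$ rows and at
most $\varepsilon n$ columns, such that each row has exactly three ones
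and no nest has a rise.
\end{lemma}

\begin{proof}
For a positive integer $z$, let $\nu(z)$ be the exponent of the largest
power of $2$ dividing $z$. The columns are $1,\ldots,2^r-1$. There is a
row $(z,i)$ for each column $z$ and each $i$ with $1\leq i<2^{\nu(z)}$,
and this row has its ones in columns
$$z-i,\qquad z,\qquad z+i.$$
Rows with larger $\nu(z)$ are higher. Among those with the same
$\nu(z)$, rows with larger $i$ are higher, and the remaining ties are
broken arbitrarily. The number of rows is
$$\sum_{\nu=0}^{r-1}2^{r-1-\nu}(2^\nu-1)\geq(r-2)2^{r-1},$$
so the bound on the number of columns holds when $r$ is large.

To exclude rises, it is enough to show that if $(z',i')$ is higher than
$(z,i)$, then at most one of the ones of $(z',i')$ lies in the interval
$J=[z-i,z+i]$. If $z'=z$, then $i'>i$, and only the middle one lies in
$J$. Suppose that $z'\neq z$. Then $z'$ is a multiple of $2^{\nu(z)}$,
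and $z$ is the only such multiple in $J$. So $J$ does not contain $z'$
and, being an interval, it cannot contain both $z'-i'$ and $z'+i'$.
\end{proof}

\medskip

We now prove Theorem~\ref{thm:construction} by induction on $d$. The
case $d=1$ is Lemma~\ref{lem:base}. Let $d\geq2$, and let $B$ be a
matrix given by the induction hypothesis for $d-1$ and $\varepsilon/6$.
Say that $B$ has $n_0$ rows and $m_0\leq\varepsilon n_0/6$ columns. Let
$A$ be a matrix given by Lemma~\ref{lem:base}, with $n$ rows and
$m\leq\varepsilon n/(2m_0)$ columns.

Split each column of $A$ into as few adjacent columns as possible,
distributing its ones among them, so that every column has at most $n_0$
ones. The resulting matrix $A'$ has at most $m+3n/n_0$ columns. Two ones
in a row of $A'$ come from different columns of $A$. Hence every nest in
$A'$ gives a nest in $A$ on the same rows, and so it has no rise.

Next replace each column of $A'$ by a \emph{strip} of $m_0$ consecutive
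columns. If the column has $s$ ones, write the first $s$ rows of $B$, in
their order, in the $s$ rows where these ones were, and fill the rest of
the strip with zeros. Call the new matrix $C$. Each of its $n$ rows has
$3\cdot3^{d-1}$ ones, and its number of columns is at most
$$m_0\left(m+\frac{3n}{n_0}\right)\leq
\frac{\varepsilon n}{2}+\frac{\varepsilon n}{2}=\varepsilon n.$$

Consider a nest in $C$, with rows $b_1,\ldots,b_t$ and intervals
$[x_i,y_i]$. If one of these intervals lies within a strip, then all
later ones lie within the same strip. So there is an index $j$, with
$0\leq j\leq t$, such that $x_i$ and $y_i$ are in different strips for
$i\leq j$, and the intervals with $i>j$ all lie within one strip.
Contracting each strip to a column turns $b_1,\ldots,b_j$ into a nest in
$A'$, which has no rise. The rows $b_{j+1},\ldots,b_t$ correspond, in an
order-preserving way, to a nest in $B$, which has at most $d-2$ rises.
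The only other possible rise is the index $j$. Thus the nest has at most
$d-1$ rises, and the proof is complete. \hfill$\Box$


\section{Concluding remarks}\label{sec:comments}

Theorem~\ref{thm:main} determines the exponential growth of $c_k$ but
not its exact order: we only know that $c_k/3^{k/2}$ lies between
$\Omega(k)$ and $k^{O(\log k)}$. The whole loss in the upper bound comes
from Proposition~\ref{prop:boost}. We conjecture that
Proposition~\ref{prop:lower} is tight up to an absolute factor for all
$l\geq k$, and in particular that $c_k=\Theta(k\,3^{k/2})$. By
Theorem~\ref{thm:sparse} it is tight for $l\geq66k$.

Corollary~\ref{cor:matrix} may be compared with the theorem of
Fox~\cite{fox} that some $h\times h$ permutation matrices have a linear
extremal function with constant $2^{\Omega(\sqrt h)}$. A pyramid is
formed by just two diagonals, each of which by itself has a constant
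linear in $h$, and yet its constant is of order $3^h$.

Finally, our lower bounds need very large alphabets. The matrix of
Lemma~\ref{lem:base} has size exponential in $1/\varepsilon$, so each
step of the induction exponentiates the number of rows. It would be
interesting to know how large $n$ must be, in terms of $k$, before
$\Ex(N_k,n)/n$ becomes exponential in $k$.


\end{document}
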